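\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gr}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

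\begin{document}

\title[Serre's uniformity on Shimura curves]
{Serre's uniformity for abelian surfaces with quaternionic multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any number field and let $D>1$ be the discriminant of an indefinite quaternion algebra over $\Q$, other than $6,14,21,22,33,46$. We prove that the mod $p$ representation of a non-CM abelian surface over $K$ with quaternionic multiplication of discriminant $D$ is surjective once $p$ exceeds a constant depending only on $D$ and $K$. The main step holds for every $D>1$: such a surface is never congruent to a CM elliptic curve modulo a large prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO_D$ be a maximal order in an indefinite quaternion algebra $B_D$ over $\Q$ of discriminant $D>1$, and let $X_D$ be the corresponding Shimura curve. By a \emph{QM surface} over a number field $K$ we mean an abelian surface $A/K$ with an embedding $\cO_D\hookrightarrow\End_K(A)$. For $p\nmid D$ one has $A[p]\simeq V_p(A)^2$, where $V_p(A)$ affords a representation
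$$\bar\rho_{A,p}:\Gal(\Qb/K)\longrightarrow\GL_2(\F_p)$$
with cyclotomic determinant. If $A$ has no complex multiplication, Ohta \cite{Oh} proved that $\bar\rho_{A,p}$ is surjective for $p$ large in terms of $A$ (see also \cite{DR}). The uniformity problem asks for a bound independent of $A$.

For elliptic curves this is Serre's question \cite{Se}, which is open already over $\Q$. There the Borel case is due to Mazur \cite{Ma} and the split Cartan case to Bilu and Parent \cite{BP}. Over other fields, Momose \cite{Mo} and Larson and Vaintrob \cite{LV} classified the characters of a reducible representation. Their method gives no information when these characters are, up to bounded order, those of a CM elliptic curve. This is Momose's type 3 (cf.\,\cite{BD}), which does occur at CM points.

Arai and Momose \cite{AM} carried this classification over to $D>1$. They have to assume that $K$ contains no Hilbert class field of an imaginary quadratic field, again because of type 3. If $X_D$ has genus at least two, as the curves of Gonz\'alez and Rotger \cite{GoRo} do, uniformity follows from Faltings' theorem. So the problem lies in the nine curves of genus $0$ or $1$, whose equations are in \cite{Kur} and \cite{GoRo2}. Each of them has infinitely many points over a suitable number field.

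In this paper we show, for every $D>1$ and every $K$, that type 3 occurs for large $p$ only at CM points, in both the Borel and the non-split Cartan case (Theorem \ref{main}). We deduce an analogue of Mazur's isogeny theorem without the assumption on Hilbert class fields (Theorem \ref{mazur}). We then prove that \emph{for $D\neq6,14,21,22,33,46$ and every number field $K$, the representation $\bar\rho_{A,p}$ is surjective for all non-CM QM surfaces $A/K$ and all $p>C(D,K)$} (Theorem \ref{serre}). The new cases are the conic $X_{10}$ and the genus one curves $X_{15}$ and $X_{34}$. The results are unconditional, but the constants are not effective. For the six excluded discriminants we do not obtain full surjectivity.

A counterexample to Theorem \ref{main} gives a point $P$ on a curve of level $p$ on which Galois acts as it does on a CM point $Q$. By Kolyvagin's method, the Hecke components of $P$ and $Q$ in the Jacobian are then proportional. We contradict this with a variant of Vojta's inequality \cite{Vo}. That inequality normally needs two points of large height. Here the group of the covering makes up for the small height of $Q$, as in Bombieri's equivariant Thue--Siegel principle \cite{Bo}. Hecke components of heights were used on $X_0(p)$ by Parent \cite{Pa}, and Siu's inequality was introduced into Vojta's proof by Yuan \cite{Yu}. We also borrow the amplifier of \cite{DFI}.

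\section{Heights on Shimura curves of level $p$}

Fix $D>1$ and let $p$ be a large prime. Implied constants may depend on $D$, on $\eps>0$ and on data declared to be fixed, but never on $p$ or $A$. The value of $\eps$ may change from line to line. For a real number $a$, we write $a\ll b$ to mean only $a\leq Cb$.

Let $X/\Q$ be the Shimura curve whose level $U$ is maximal away from $p$ and is given at $p$ by a subgroup $\bar U\subset\GL_2(\F_p)$. There are two cases.
\begin{enumerate}
\item[(s)] $\bar U$ consists of the upper triangular matrices with equal diagonal entries. We let $G=S$ be the diagonal torus of $\PGL_2(\F_p)$ and put $r=1$.
\item[(n)] $\bar U$ consists of the scalars. We let $G=\PGL_2(\F_p)$, let $S$ be a non-split torus of $G$, and put $r=p$.
\end{enumerate}
The curve $X$ has two isomorphic geometric components, without elliptic points, of genus $g\asymp p^2r$. The group $G$ has order $m\asymp pr^2$ and acts on $X$ over $\Q$ with stabilizers of order at most $3$. Let $G^0$ be the subgroup preserving the components, and $\varpi:X\to X_D$ the projection.

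Let $J$ be the Jacobian of $X$ and let $\xi=K_X/(2g-2)$ on each component. We identify $x\in X(\Qb)$ with $x-\xi\in J(\Qb)\otimes\R$. We write $\la\ ,\ \ra$ for the N\'eron--Tate pairing, normalized as minus the Arakelov pairing, and put
$$|x|^2=\la x,x\ra,\qquad\kappa(x)=|x|^2+\log p,\qquad\eta=(\log p)/g .$$
On $\End(J_{\Qb})\otimes\R$ let $\tr$ be half the trace on $H_1$, let $\dagger$ be the Rosati involution, and put $(T,T')=\tr(TT'^\dagger)$ and $\|T\|^2=(T,T)$.

We use adelic line bundles \cite{YZ}, with absolute normalizations, on one component at a time. Pulling back canonically metrized symmetric bundles from $J^2$ and $J$ gives a class $\cP_T$ on $X\times X$ with height $\la Tx,y\ra$, and a class $\Theta_T$ on $X$ with height $|Tx|^2$. Such a pullback is nef when its quadratic form is positive semidefinite. The class $\bar\xi=\Theta_1/2g$ lies over $\xi$, and its curvature at a place $v$ is the canonical measure $\mu_v$ of Arakelov and Zhang \cite{Zh}.

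Let $\gr_v$ be the Green function of $\mu_v$, with a positive pole. Let $\cO(x)_a$ and $\omega_a$ be the admissible bundles, and put $(x,y)_a=\cO(x)_a\cdot\cO(y)_a$. This is $\sum_v\gr_v(x,y)$ if $x\neq y$, and $-h_{\omega_a}(x)$ if $x=y$. Since $\cO(x)_a-\bar\xi$ is flat, the Hodge index theorem gives
\begin{equation}\label{adm}
(x,y)_a=\frac{|x|^2+|y|^2}{2g}-\la x,y\ra-\bar\xi^2 .
\end{equation}

The curve has good reduction outside $Dp$. At the other places we define a probability measure $\nu_v$ by normalizing the hyperbolic area if $v\mid\infty$, the length on the skeleton if $v\mid D$, and the pullback of the Gauss point of $X_D$ if $v\mid p$.

\begin{lema}\label{pot}
Let $v\mid\infty Dp$.
\begin{enumerate}
\item[(i)] A continuous function $\varphi$ with $|dd^c\varphi|\ll\mu_v+\nu_v$ has oscillation $O(\eta)$.
\item[(ii)] $\gr_v\geq-O(\eta)$.
\item[(iii)] Every point is the centre of an open disc $|z_v|<1$ with $\log\|dz_v\|_{\omega_a}=O(\log p)$ at the centre.
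\end{enumerate}
\end{lema}

\noindent{\bf Proof.} At a finite place, $\gr_v$ is the Green function of the skeleton plus a non-negative local intersection number, so we may work on the skeleton. In (iii) we take a hyperbolic disc of fixed radius, or a component of the complement of the skeleton.

Suppose $v\mid\infty D$. We have a hyperbolic surface of injectivity radius $\gg1$ or, by \v Cerednik--Drinfeld, a regular graph. Its volume is $\asymp g$. We have $\mu_v\ll\nu_v$: the Bergman kernel is at most that of an embedded disc, and on each edge $\mu_v$ is uniform of mass at most $1/g$. The spectral gaps of Selberg and Eichler, transferred by Jacquet--Langlands, give $\int w^2\nu_v\ll\mathcal E(w)/g$ whenever $w$ vanishes on a set of measure $\geq1/2$. Here $\mathcal E$ is the Dirichlet energy.

We use Stampacchia's iteration. Suppose $-dd^c\varphi\ll\nu_v$, let $M$ be at least the median of $\varphi$, and put $w=(\varphi-M)_+$. Then $\mathcal E(w)\ll\int w\,\nu_v$, whence $\int w^2\nu_v\ll\nu_v(w>0)/g^2$. So increasing $M$ by $O(1/g)$ halves $\nu_v(w>0)$. After $O(\log p)$ steps this measure is at most $g^{-2}$, and the sub-mean inequality gives $\sup w\ll g\int w\,\nu_v+1/g\ll1/g$. Thus $\varphi$ exceeds its median by at most $O(\eta)$. This proves (i).

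Apply (i) to $\int\gr_v(\cdot,y)f(y)\nu_v(y)$ with $|f|\leq1$, which has $\mu_v$-mean zero. We obtain $\int|\gr_v(x,\cdot)|\nu_v\ll\eta$, so the median of $\gr_v(x,\cdot)$ is $O(\eta)$. The iteration applied to $-\gr_v(x,\cdot)$ now gives (ii). For $v\mid\infty$ the mean of $\gr_v(x,\cdot)$ on the disc is $O(\log p)$, which gives (iii). For $v\mid D$, (iii) holds because the graph has diameter $O(\log p)$.

Suppose $v\mid p$. In case (s) the skeleton has two vertices, joined by $\asymp p$ edges of length $\asymp(\log p)/p$. In case (n) it is complete bipartite, on $p+1$ Igusa vertices and $\asymp p$ supersingular vertices, with edges of length $\asymp(\log p)/p^2$. (See \cite{Bu} and \cite{EP}; the local computation of \cite{EP} applies to $X$ by Serre--Tate theory.) In both cases the resistance between two vertices is $O(\eta)$, and $\mu_v+\nu_v$ has mass at most $1/g$ on each open edge. This gives (i).

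Let $j\geq0$ be the voltage kernel grounded at a vertex. The Green function of the graph is $j(x,y)-j(x,\mu_v)-j(y,\mu_v)+j(\mu_v,\mu_v)$, so (i) implies (ii). Finally (iii) holds because the diameter is bounded. $\Box$

\medskip
Let $i(x,y)\geq0$ be the part of $(x,y)_a$ coming from places outside $\infty Dp$. Let $x^0$ be the average of the $G^0$-orbit of $x$, and $h_F(x)$ the stable Faltings height of the surface underlying $x$.

\begin{prop}\label{mum}
We have $0\leq\bar\xi^2\ll\eta$, and both $h_{\omega_a}(x)$ and $(1-1/g)|x|^2$ are equal to $h_F(x)+O(\log p)$. For $x\neq y$,
\begin{equation}\label{M}
\la x,y\ra\leq-i(x,y)+O\big((\kappa(x)+\kappa(y))/g\big).
\end{equation}
For a finite set $Y$ on which $\kappa\leq\kappa_1$, and for any points $x,y$,
\begin{equation}\label{av}
\Big|\avg_{y'\in Y}y'\Big|^2\ll\kappa_1\Big(\frac1{|Y|}+\frac1g\Big),\qquad
\sum_{a\in G}|\la ax,y\ra|\ll\kappa(x)+\kappa(y).
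\end{equation}
\end{prop}

\noindent{\bf Proof.} By Kodaira--Spencer, $K_X$ is the pullback of the Hodge bundle of $X_D$, whose height is $h_F+O(1)$. The Hodge and admissible norms agree at good places. The Hodge norm of $dz_v$ is $\asymp1$ for $v\mid\infty D$. It is $p^{O(1)}$ for $v\mid p$, because by Hensel's lemma $\varpi$ splits over discs of radius $p^{-O(1)}$ in the moduli stack. Hence $h_{\omega_a}=h_F+O(\log p)$.

By (\ref{adm}), $h_{\omega_a}(x)=(1-1/g)|x|^2+\bar\xi^2$. As $\bar\xi$ is nef, infinitely many points satisfy $|x|^2\ll\log p$, and Zhang's inequality on the essential minimum gives $\bar\xi^2\ll\eta$. Now Mumford's inequality (\ref{M}) follows from (\ref{adm}) and Lemma \ref{pot}(ii). Summing it gives the first bound in (\ref{av}), and in particular $|x^0|^2\ll\kappa(x)/m$.

For the second bound, the positive terms $\la ax,y\ra$ add up to $O(\kappa(x)+\kappa(y))$ by (\ref{M}). The sum of all the terms has absolute value at most $m|x^0||y^0|$. $\Box$

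\medskip
In particular an isogeny of degree $n$ changes $\kappa$ by $O(\log pn)$. By the Chowla--Selberg formula and Siegel's theorem, CM points of discriminant $p^{O(1)}$ have $\kappa\ll p^\eps$.

\section{Correspondences of small degree}

Let $\xi_1,\xi_2$ be the pullbacks of $\xi$ to a component of $X\times X$. An irreducible curve $C$ in it induces a homomorphism $T_C$ of Jacobians. Its numerical class is $c_1\xi_1+c_2\xi_2-\cP_{T_C}$, where $c_2$ is the degree of the divisors $C(x)$. For homomorphisms $T,T'$ between the two relevant Jacobians, $\cP_T\cdot\cP_{T'}=-2(T,T')$.

A \emph{Hecke curve} $H$ is the image of the graph of an element of $B_D^\times$ of positive norm acting on the upper half plane. It has $c_1=c_2$, and we call this number $\deg H$. If $y$ is not CM, at most one branch of one Hecke curve passes through $(x,y)$.

Given weights $\kappa_1,\kappa_2>0$, let $\ind_z$ of a local equation at $z\in X\times X$ be the least value of $i\kappa_1+j\kappa_2$ over the monomials $z_1^iz_2^j$ occurring in it. It is additive on divisors. The first part of the next lemma is a form of Dyson's lemma.

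\begin{lema}\label{dyson}
Let $C\neq C'$ be irreducible curves which are not fibres.
\begin{enumerate}
\item[(i)] For a finite set $Z$ we have $\sum_{z\in Z}\ind_z(C)\ind_z(C')\leq\kappa_1\kappa_2\,C\cdot C'$ and
$$\sum_{z\in Z}\ind_z(C)^2\leq\kappa_1\kappa_2\big(C^2+(2g+|Z|)c_2\big).$$
\item[(ii)] If $C$ is not a Hecke curve, then $c_2\gg g$.
\end{enumerate}
\end{lema}

\noindent{\bf Proof.} (i) We may assume the weights integral. The substitution $z_i=w_i^{\kappa_i}$ turns indices into multiplicities and multiplies intersection numbers by $\kappa_1\kappa_2$. This gives the first bound.

For the second, apply the same argument to a local equation $F$ of $C$ and to $z_1\partial F/\partial z_1$, whose index is no smaller. On $C$, the latter is a local expression of a nonzero section of $\cO(C)\otimes\mathrm{pr}_1^*(K_X+\mathrm{pr}_1Z)$.

(ii) Fix a prime $\ell\nmid Dp$ and let $R=T_\ell^2$. The newforms occurring in $J$ have trivial character and, being Steinberg at $D$, no CM. By \cite{Ri}, geometric homomorphisms exist only between factors that are quadratic twists of each other. So $R$ is central in $\End(J_{\Qb})$.

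Therefore $C(Rx)+R(Cx')$ and $R(Cx)+C(Rx')$ are linearly equivalent divisors of degree $O(c_2)$. The gonality of $X$ is $\gg g$ by \cite{Ab}. If $c_2/g$ is small, these divisors are thus equal, and $C\circ R=R\circ C$ as cycles.

Consider the finite set of $x$ over which some branch of $C$ is ramified for one of the projections. It is stable under the \'etale correspondence $R$, whose orbits are infinite, so it is empty. Hence the normalization of $C$ is \'etale over both factors, and $C$ comes from the commensurator. $\Box$

\medskip
Taking $Z=\emptyset$, we find for distinct Hecke curves $H,H'$ that
\begin{equation}\label{norm}
\|T_C\|^2\leq c_2(c_1+g),\qquad(T_H,T_{H'})\leq\deg H\deg H'.
\end{equation}

\begin{lema}\label{fix}
Let $H$ be a Hecke curve of degree $n\leq p^{1/10}$, not contained in the diagonal. Then $|\tr T_H|\ll pn^3$. In case {\rm(s)}, moreover,
$$|\la T_Hx,x\ra|\ll n^4p^\eps\big(\kappa(x)/p+p^{1/4}\kappa(x)^{1/2}+p^{1/2}\big).$$
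\end{lema}

\noindent{\bf Proof.} We may assume that $H$ joins a component to itself. Let $F$ be its divisor of fixed points, so that $\deg F=2n-2\tr T_H$. Since $p\nmid n$, the element defining $H$ normalizes $U$ at $p$. Take it primitive in $\cO_D$. There are two possibilities.

If its norm is prime to $p$, that norm is $O(n)$. The fixed points then come from $O(n^2)$ conjugacy classes of elliptic elements. These are not scalar modulo $p$, so each gives $O(p)$ points. In case (s), $F$ is stable under $G^0$.

Otherwise we are in case (s), the norm is $O(pn)$, and the element acts on $G$ by inversion. The elliptic elements concerned have trace divisible by $p$, hence zero. There are $O((pn)^{1/2+\eps})$ classes, and each gives $O(1)$ points. This proves the first claim.

The restriction of $\cP_{T_H}$ to the diagonal has underlying class $2n\xi-F$, and its curvature is bounded by $O(ng)\mu_v$. By Lemma \ref{pot}(i) there is a constant $c$ with
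$$\la T_Hx,x\ra=(\tr T_H)|x|^2/g+\la F,x\ra+c+O(n\log p).$$
By (\ref{av}), $|F|\ll n^4p^{1/2+\eps}$ under the first possibility, where also $\la F,x\ra=\la F,x^0\ra$. Under the second, $|F|\ll n^4p^{1/4+\eps}$. Evaluating at a point with $\kappa\ll\log p$ gives $|c|\ll n^4p^{1/2+\eps}$. $\Box$

\section{Hecke components of CM points}

We have an orthogonal decomposition $J(\Qb)\otimes\C=\bigoplus_\pi W_\pi\otimes\pi^U$ over the automorphic representations of $B_D^\times/\Q^\times$ of weight two. Galois acts on $W_\pi$, and $G$ acts on $\pi^U$. For a unit vector $u\in\pi^U$, let $x_u\in W_\pi$ be the coordinate of $x$ along $u$. Let $\Theta_u$ be the nef class with height $|x_u|^2$; its degree is at most $2$.

We recall some representation theory of $\PGL_2(\F_p)$. The $G^0$-invariants of $\pi^U$ have dimension at most $2$. Their complement is a sum of distinct characters of $S$, and its irreducible $G$-constituents $f$ have dimension $\asymp r$. Let $x_f$ be the component of $x$ in $W_\pi\otimes f$. Let $\mathcal B$ be an orthonormal basis of $\bigoplus\pi^U$ made of $S$-eigenvectors and adapted to these subspaces.

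Let $\T$ be the algebra of invariants of $\cG_0=\Gal(\Qb/\Q)\times G$ in $\End(J_{\Qb})\otimes\R$, so that $\T\otimes\C=\prod_\pi\End_G(\pi^U)$. The orthogonal projection $\bar T_H$ of $T_H$ to $\T$ is the average of $T_{H'}$ over the Hecke curves $H'$ in the $\cG_0$-orbit of $H$. Define $z(x,y)\in\T$ by
$$(T,z(x,y))=\la Tx,y\ra\qquad\text{for all }T\in\T .$$
Then $\|z(x^0,y^0)\|\ll|x^0|\max_{u\in\mathcal B}|y^0_u|$, and
\begin{equation}\label{zz}
(z(x,y),z(x',y'))=\sum_f\frac{\la y_f,x_f\ra\la x'_f,y'_f\ra}{\dim f}+(z(x^0,y^0),z(x'^0,y'^0)).
\end{equation}

Let $y$ have CM by the field $k$ of discriminant $-\Delta$, and let $\chi$ be a finite order character of $\Gal(\Qb/k)$. We need two theorems on the $\chi$-component $y_{u,\chi}$ of $y_u$.
\begin{enumerate}
\item[(K)] If $y_{u,\chi}\neq0$, the $\chi$-eigenspace of $W_\pi$ has dimension one. This is Nekov\'a\v r's form \cite[Theorem 3.2]{Ne} of Kolyvagin's theorem. It applies because $\pi$ has no CM.
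\item[(GZ)] By the Gross--Zagier formula of \cite[Theorem 1.2]{YZZ},
$$|y_{u,\chi}|^2\asymp\frac{|L'(1/2,\pi\times\chi)|}{g\,L(1,\chi_{-\Delta})^2L(1,\pi,\mathrm{ad})}\prod_v\alpha_v,$$
where $\alpha_v$ is the normalized integral over $k_v^\times/\Q_v^\times$ of the matrix coefficient of $u$ against $\chi_v$.
\end{enumerate}
The $L$-values in the denominator are $\gg(p\Delta)^{-\eps}$, by Siegel and \cite{HL}.

\begin{prop}\label{comp}
\begin{enumerate}
\item[(i)] Let $Q\in X$ have CM by a fixed order, which acts on its level structure through $S$. Then $\sum_{u\in\mathcal B}|Q_u|^4\ll p^\eps/g$.
\item[(ii)] For $T\in\T$ we have $\bar\xi\cdot\Theta_T\ll p^\eps\|T\|^2/g$.
\item[(iii)] For $x\in X(\Qb)$ and $u\in\mathcal B$ we have $|x_u|^2\ll p^\eps(\kappa(x)/g+1/p)$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.} (i) The $G^0$-invariant vectors contribute at most $|Q^0|^4\ll p^\eps/m^2$, so we consider the others. Over a fixed number field, Galois acts on $Q$ through $S$. So for each character $\theta$ of $S$, only $O(1)$ characters $\chi$ occur in the $Q_u$ with $u$ of type $\theta$.

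We have $\prod\alpha_v\ll1$. At the fixed bad places this follows from temperedness. At $p$ the torus is compact in case (n). In case (s), $u$ is a twist of a newvector of conductor $p$, and its matrix coefficient at $\mathrm{diag}(p^j,1)$ is at most $p^{-|j|/2}$.

Fix $\theta$ and $\chi$. After one common twist, the $\pi$ concerned are newforms of level dividing $Dpr$ with a common nebentypus. The conductor of $\pi\times\chi$ is $O((pr)^2)$. We apply the approximate functional equation and the large sieve inequality
$$\sum_\pi\Big|\sum_{n\leq N}b_n\lambda_\pi(n)\Big|^2\ll p^\eps(pr+N)\sum|b_n|^2,$$
which is dual to \cite[Theorem 5.1]{Iw}. They give $\sum_\pi|L'(1/2,\pi\times\chi)|^2\ll p^{1+\eps}r$. Summing over $\theta$ and using (GZ) proves (i).

(ii) Since $\Theta_T=\sum\lambda_u\Theta_u$ with $\lambda_u\geq0$ and $\sum\lambda_u=\|T\|^2$, it suffices to show that $b=\bar\xi\cdot\Theta_u$ is $O(p^\eps/g)$ for every unit vector $u$. The class $\Theta_u-(\deg\Theta_u)\bar\xi$ has degree $0$ and self-intersection $\geq-4b$. Let $Y$ be a finite subset of one component, on which $\kappa\leq\kappa_1$. Pairing with the flat class $\avg_Y\cO(y)_a-\bar\xi$, the Hodge index theorem gives
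\begin{equation}\label{hodge}
\avg_{y\in Y}\Big(|y_u|^2+\sum_v\int\gr_v(y,\cdot)\,c_1(\Theta_u)_v\Big)=b+O\Big(\frac{\kappa_1}g+\sqrt b\,\Big|\avg_{y\in Y}y\Big|\Big).
\end{equation}
Choose a field $k'$ of discriminant $-\Delta$, with $4<\Delta\leq p^{O(1)}$, in which all primes dividing $Dp$ are inert. Let $Y$ be the fibre over a point $y_0\in X_D$ with CM by $\cO_{k'}$. Then $|\avg y|^2\ll p^\eps/g$, so it is enough to bound the left side of (\ref{hodge}) by $O(p^\eps/g)$.

The integrals vanish at good places. For $v\mid\infty Dp$, let $\phi$ be the pullback of the Green function of $y_0$ for the measure $\varpi_*\nu_v$. By Lemma \ref{pot}(i), $\sum_Y\gr_v(y,\cdot)-\phi$ is constant up to $O(\log p)$. Moreover $\phi$ has integral $O(\log p)$ against any measure of bounded mass which is $\ll g\mu_v$. Indeed $\phi$ has logarithmic singularities if $v\mid\infty$. At finite places it is $O(\log p)$ on the skeleton, which for $v\mid p$ lies over no disc on which $\varpi$ splits. Applying this to $\mu_v$ and then to $c_1(\Theta_u)_v$, we see that the integrals contribute $O(\eta)$.

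It remains to bound $\avg|y_u|^2$. Let $h'$ be the class number of $k'$. The characters $\chi$ which occur are ring class characters of conductor dividing $p$. There are $h'$ of them for each character $\theta$ of $\F_{p^2}^\times/\F_p^\times$, and $\prod\alpha_v\ll\Delta^{-1/2+\eps}|u_\theta|^2$. Averaging over $Y$ amounts to averaging over the $\GL_2(\F_p)$-translates of $u$.

Suppose first that $u$ is orthogonal to the one-dimensional representations of $\GL_2(\F_p)$. Then the average of $|u_\theta|^2$ is $O(1/p)$, and we need
$$\sum_\chi|L'(1/2,\pi\times\chi)|\ll p^{1+\eps}h',$$
summed over the $\chi$ for which $\theta$ occurs in $\pi_p$. These have root number $-1$ and $L'\geq0$. Outside $O(1)$ values of $\theta$, the conductor is $(Dp^2\Delta)^2$ and the Euler factor at $p$ is trivial. Insert the approximate functional equation and sum over all $\chi$. By orthogonality and Deligne's bound the result is at most
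$$p^{1+\eps}h'\sum_{\substack{0\neq\alpha\in\Z+p\cO_{k'}\\N\alpha\leq p^{2+\eps}\Delta}}(N\alpha)^{-1/2}\ll p^{1+\eps}h'.$$
Each exceptional $\theta$ changes the sum by $O(p^{1+\eps}h')$, by the same computation with $\cO_{k'}$ in place of $\Z+p\cO_{k'}$.

If instead $u$ spans a one-dimensional representation, only one $\theta$ occurs. The conductor is then $(D\Delta)^2$ and the sum is $O(p^\eps h')$. In both cases $\avg|y_u|^2\ll p^\eps/g$.

(iii) Take for $Y$ in (\ref{hodge}) the orbit of $x$ under $S\cap G^0$, on which $|y_u|$ is constant. The integrals are $\geq-O(\eta)$, and $|\avg y|^2\ll\kappa(x)/p$. $\Box$

\section{An equivariant form of Vojta's inequality}

On a component of $X\times X$, consider an adelic $\Q$-line bundle $\bar V=d_1\bar\xi_1+d_2\bar\xi_2-\cP_T$ with $d_2>0$. Let $V$ be its underlying class, and let $\bar V(c)$ be obtained by adding the constant $c$ to its height.

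\begin{lema}\label{siegel}
If $V$ is nef, $V^2>0$ and $c>-\bar V^3/3V^2$, then some multiple of $\bar V(c)$ has a nonzero section of norm at most $1$ at every place.
\end{lema}

\noindent{\bf Proof.} Choose $t_0$ such that $\bar V+t_0\bar\xi_1$ is nef. Put $\bar V_t=\bar V(c')+t\bar\xi_1$, with $c'\geq\max(c,t_0\bar\xi^2)$ so large that $\bar V_t^3\geq1$ on $[0,t_0]$. For an effective $\bar E$ on any modification,
$$\bar E\cdot\bar V_t\cdot\bar\xi_1=\bar E\cdot(\bar V+t_0\bar\xi_1)\cdot\bar\xi_1+\big(c'-(t_0-t)\bar\xi^2\big)(E\cdot\xi_1)\geq0 .$$
So if $\bar V_t=\bar M+\bar E$ with $\bar M$ nef, then $\bar M^2\bar\xi_1\leq\bar V_t^2\bar\xi_1$.

We use two results of \cite[\S5.2]{YZ}. By Fujita approximation, if $\bar V_t$ is big we can choose $\bar M$ with $\bar M^3$ arbitrarily close to $\vol(\bar V_t)$. By Siu's inequality, $\vol(\bar M-s\bar\xi_1)\geq\bar M^3-3s\bar M^2\bar\xi_1$ for $s\geq0$. Hence
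$$\vol(\bar V_{t-s})\geq\vol(\bar V_t)-3s\bar V_t^2\bar\xi_1 .$$
Descending from $t_0$ in small steps gives $\vol(\bar V(c'))\geq\bar V^3+3c'V^2$. Lowering $c'$ to $c$ decreases the volume by at most $3(c'-c)\vol(V)=3(c'-c)V^2$. So $\bar V(c)$ is big. $\Box$

\begin{prop}\label{vojta}
There is a constant $C_0$ with the following property. Let $T\in\T$ with $\|T\|\leq1$, let $1\leq d\leq d'$, and assume that
$$-d'\deg H\leq(T,T_H)\leq d\deg H$$
for all Hecke curves $H$. Let $Z$ be a finite set of pairs $(x,y)$, stable under the diagonal action of $G$, with $y$ not CM, $\kappa(x)\leq\kappa_1$ and $\kappa(y)\leq\kappa_2$. If $C_0(1+|Z|/g)/d^2\leq\lambda\leq1$, then the average over $Z$ of the positive part of $\la Tx,y\ra$ is
$$\ll p^\eps\Big\{\Big(d\kappa_1+\frac{\kappa_2}d\Big)\Big(\frac1g+\frac\lambda m\Big)+\frac{\kappa_1\lambda}d+\frac{d'}{g\lambda}+\sqrt{\frac{\kappa_1\kappa_2\lambda}{|Z|}}\Big\}.$$
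\end{prop}

\noindent{\bf Proof.} We treat each component of $X\times X$ separately and replace $T$ by the corresponding block. By rescaling we may assume $\|T\|=1$, since this only improves the bound. Put $d_1=4d$ and $d_2=(1+\lambda)/d_1$, so that $V^2=2\lambda$. An arbitrarily small perturbation makes all the data rational.

\vskip 0.3cm {\em Step 1: $V$ is nef.}

For a Hecke curve, $V\cdot H\geq2d\deg H$. For any other curve $C$ which is not a fibre, (\ref{norm}) gives
$$V\cdot C\geq d_1c_2+d_2c_1-2\sqrt{c_2(c_1+g)}\geq c_2\lambda/d_2-gd_2 .$$
This is positive by Lemma \ref{dyson}(ii) if $C_0$ is large.

\vskip 0.3cm {\em Step 2: A small section.}

We have $\bar\xi_i^3=\bar\xi_i^2\cP_T=\bar\xi_1\bar\xi_2\cP_T=0$ and $\bar\xi_1^2\bar\xi_2=\bar\xi_1\bar\xi_2^2=\bar\xi^2$. Also $\bar\xi_1\cP_T^2=-\bar\xi\cdot\Theta_T$, because the Deligne pairing of $\cP_T$ with itself along the first projection is $-\Theta_T$. The same holds for $\bar\xi_2$ and $T^\dagger$. By Proposition \ref{comp}(ii),
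$$\bar V^3=-\cP_T^3+O(p^\eps d/g).$$
To bound $\cP_T^3$, let $\bar V'$ be defined like $\bar V$, with $(-T,d',1)$ in place of $(T,d,\lambda)$. Step 1 shows that $V'$ is nef. Fix a bound for the heights of two points of $X_D$. By (\ref{av}), the average of $\la Tx,y\ra$ over the pairs above them is $O(\eta)$. So the points of $\bar V'$-height $O(d'\eta)$ are Zariski dense, and Lemma \ref{siegel} forces $\bar V'^3\ll d'\eta$. Thus $\cP_T^3\ll p^\eps d'/g$.

By Lemma \ref{siegel} again, some $n\bar V(c)$ with $c=O(p^\eps d'/g\lambda)$ has a small section $s$. Put $E=\operatorname{div}(s)/n$.

\vskip 0.3cm {\em Step 3: A lower bound for the index.}

Let $z=(x,y)\in Z$. Expand $s$ on the product of the discs of Lemma \ref{pot}(iii), or of the residue discs at good places. At a finite place a disc maps into a single formal fibre of the Raynaud uniformization of $J$, so $\bar V$ has a generator of constant norm there. At infinity we shrink the radii to $p^{-10}$. The potential of $\bar V$ is a hermitian form of norm $O(d)$ in the abelian integrals, so it then varies by $O(dp^{-20})$.

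Apply Cauchy's estimates and the product formula to the coefficient of a monomial of least weight. Since $h_{\omega_a}\ll\kappa$, we get $-h_{\bar V}(z)\leq c+O(\ind_z(E)+dp^{-20})$. That is,
$$\la Tx,y\ra\ll\ind_z(E)+(d\kappa_1+\kappa_2/d)/g+p^\eps d'/g\lambda .$$

\vskip 0.3cm {\em Step 4: An upper bound for the index.}

Since $V$ is nef and $V\cdot E=2\lambda$, the fibres $\{x\}\times X$ have total multiplicity $O(\lambda d)$ in $E$. The fibres $X\times\{y\}$ and the Hecke curves have total multiplicity $O(\lambda/d)$. A fibre contains $O(|Z|/m)$ points of $Z$, and a Hecke curve has index at most $\kappa_1$ at each point of $Z$. So these components contribute $O((d\kappa_1+\kappa_2/d)\lambda/m+\kappa_1\lambda/d)$ to the average index.

Let $E'=\sum e_jC_j$ be the rest of $E$. Then $E'^2\leq V\cdot E'\leq2\lambda$. Also $\sum e_jc_2(C_j)\leq d_2$, so $e_j\ll d_2/g$ by Lemma \ref{dyson}(ii). Lemma \ref{dyson}(i) now gives
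$$\sum_{z\in Z}\ind_z(E')^2\ll\kappa_1\kappa_2\big(\lambda+(1+|Z|/g)d_2^2\big)\ll\kappa_1\kappa_2\lambda ,$$
and we conclude by Cauchy--Schwarz. $\Box$

\medskip
The next lemma produces endomorphisms to which the proposition applies.

\begin{lema}\label{proj}
Let $T\in\T$ with $\|T\|\leq1$, and let $d\geq2$. Then $T=T^\circ+\sum c_H\bar T_H$, the sum being over Hecke curves of degree at most $g$, where
$$c_H\geq0,\qquad\sum c_H\deg H\leq1/d,\qquad\|T^\circ\|\leq1,$$
and $(T^\circ,T_H)\leq d\deg H$ for all $H$. If $(T,T_H)\geq-d\deg H$ whenever $\deg H\leq g$, then also $(T^\circ,T_H)\geq-2d\deg H$ for all $H$.
\end{lema}

\noindent{\bf Proof.} For $\deg H>g$ both inequalities follow from (\ref{norm}). Let $T^\circ$ be the point nearest to $T$ in the polyhedron of $\T$ defined by the finitely many remaining upper inequalities. Then $\|T^\circ\|\leq1$ and $T-T^\circ=\sum c_H\bar T_H$, with $c_H>0$ only where equality holds. Hence $d\sum c_H\deg H=(T^\circ,T-T^\circ)\leq1$.

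If the orbit of $H'$ occurs in the sum, then $(T^\circ,T_{H'})>0$. Otherwise (\ref{norm}) gives $(T^\circ,T_{H'})\geq(T,T_{H'})-\deg H'/d$. $\Box$

\section{QM surfaces congruent to a CM elliptic curve}

\begin{teor}\label{main}
Fix $D>1$, a number field $K$, an elliptic curve $E/K$ with CM defined over $K$, and an integer $e\geq1$. Let $p$ be large in terms of these data, and let $A/K$ be a QM surface. Suppose that $V_p(A)\otimes\overline\F_p$ and $E[p]\otimes\overline\F_p$ have one-dimensional constituents $\psi$ and $\psi_0$ with $\psi^e=\psi_0^e$. Then $A$ has CM.
\end{teor}

\noindent{\bf Proof.} We may assume that $K/\Q$ is Galois and that $\End(E)=\cO_k$ with $k\subset K$. Suppose that $A$ has no CM. Put $t=p^\delta$ with $\delta=10^{-6}$. The proof has six steps.

\vskip 0.3cm {\em Step 1: The point $P$ and its height.}

The two characters of $E[p]$ have distinct $e$-th powers, as one sees on inertia at $p$. So $V_p(A)$ is reducible over $\F_p$ if $p$ splits in $k$, and has image in a non-split Cartan subgroup if $p$ is inert. Accordingly we take $X$ as in case (s) or (n). Then $A$ lifts to a point $P\in X(\Qb)$ on which $\Gal(\Qb/K)$ acts through $S$. There is an extension $K'/K$ of bounded degree over which $V_p(A^\sigma)$ has the same characters as $E[p]$ for all $\sigma\in\Gal(\Qb/k)$.

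Put $\kappa=\kappa(P)$ and $h=\kappa/g$. We claim that
\begin{equation}\label{low}
h\gg p^{-1-\eps}.
\end{equation}
Let $M=p^{2-\eps}$, and let $\mathfrak q$ be a prime of $K$ of prime norm $q\in[M/2,M]$. The surface $A$ acquires good reduction over a totally ramified extension of $K_{\mathfrak q}$ of bounded degree \cite{Jo}. Let $a\in\Z$ be the trace of Frobenius in its two-dimensional representation, and let $\alpha\in\cO_k$ be the Frobenius of $E$. Then
$$a\equiv\zeta\alpha+\bar\zeta\bar\alpha$$
modulo a chosen prime of $k(\mu_e)$ above $p$, for some $\zeta\in\mu_e$.

For fixed $\zeta\notin k$, this congruence defines a lattice of index at least $p$ in $\Z\times\cO_k$. The pairs $(a,\alpha)$ with $a=\zeta\alpha+\bar\zeta\bar\alpha$ form a subgroup of rank at most $1$. Taking norms shows that the other pairs have length $\gg p^c$ for a fixed $c>0$. So the lattice has $O(M^{3/2}/p+Mp^{-c}+M^{1/2})=o(M/\log M)$ vectors of length $O(\sqrt M)$.

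Hence $\zeta\in k$ for $\gg M/\log M$ primes $q$, and for these the congruence is an equality. The reduction of $A$ is then ordinary, with Frobenius $\zeta\alpha$. In particular $k$ splits $B_D$.

Let $Y$ be the set of points of $X$ with CM by an order of $k$ of conductor at most $2\sqrt M$, such that this order preserves the marked line in case (s), or acts through $S$ in case (n). The set $Y$ is stable under Galois and $S$, and $|Y|\ll pM$. At every place above one of our primes $\mathfrak q$, the canonical lift of the reduction of $P$ lies in $Y$. So $\sum_{y\in Y}i(y,P)\gg M$.

In $\la\sum_Yy,P\ra$ we may replace $P$ by its $S$-average, whose squared norm is $O(\kappa/p)$. Then (\ref{M}) and (\ref{av}) give $M\ll p^\eps M(ph+\sqrt{ph})$, which proves (\ref{low}). In particular $|P|^2\asymp\kappa$.

\vskip 0.3cm {\em Step 2: Two CM points which meet.}

Fix a prime $\ell\nmid D$ split in $k$. Fix $n_0\geq1$ such that no non-CM point of $X_D(K)$ lifts to a $K$-point of level $\Gamma_0(\ell^{n_0})$. Such an $n_0$ exists: for some exponent there are only finitely many $K$-points, by Faltings, and each non-CM one has open $\ell$-adic image \cite{Oh}.

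Take a point of $X_D$ with CM by $\cO_k$ and a place $\mathfrak L$ of $\Qb$ above $\ell$. Its reduction is ordinary, so by Serre--Tate theory that reduction has a second lift, with CM by the order of conductor $\ell^{n_0}$. Over a fixed field $F$, both surfaces are isogenous to $E^2$.

Choose $Q\in X$ above the first point so that $\Gal(\Qb/K'F)$ acts on $P$ and on $Q$ through the same homomorphism to $S$. Choose $Q'$ above the second point, congruent to $Q$ modulo $\mathfrak L$. The group $\Gal(\Qb/F)$ acts on $Q$ and $Q'$ through the same homomorphism to $S$. So they are congruent at all conjugates of $\mathfrak L$ over $F$, and $i(Q,Q')\gg1$. By (\ref{M}),
\begin{equation}\label{neg}
\la Q',Q\ra\leq-c_0
\end{equation}
for a fixed $c_0>0$.

\vskip 0.3cm {\em Step 3: The identity given by rank one.}

Let $\cG=\Gal(\Qb/k)\times S$, with its Haar probability measure, and put
$$I_1=\int_{\cG}\big(z(\gamma Q',P),z(\gamma Q,P)\big)\,d\gamma,\qquad
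I_2=\int_{\cG}\big(z(Q',\gamma Q),z(P,\gamma P)\big)\,d\gamma .$$
The vectors $Q_f$ and $Q'_f$ are sums of eigenvectors for characters $\chi$ of $\cG$. By (\ref{zz}) and orthogonality, the contributions of $f$ to $I_1$ and $I_2$ are $(\dim f)^{-1}$ times
$$\sum_\chi\la P_{f\chi},Q'_{f\chi}\ra\la Q_{f\chi},P_{f\chi}\ra\qquad\text{and}\qquad
\sum_\chi\la Q_{f\chi},Q'_{f\chi}\ra|P_{f\chi}|^2 .$$
These are equal, because by (K) the three vectors lie on a line whenever $Q_{f\chi}\neq0$. Proposition \ref{comp}(iii) and (\ref{low}) give $|P_u|^2\ll p^\eps h$ for $u\in\mathcal B$, which bounds the last term of (\ref{zz}). Therefore
\begin{equation}\label{id}
I_1=I_2+O(p^\eps h/m).
\end{equation}
We also have $\int|\la\gamma x_f,y_f\ra|^2d\gamma\leq\sum_{u\in f}|x_u|^2|y_u|^2$. With Proposition \ref{comp}(i) and Cauchy--Schwarz, (\ref{zz}) yields
\begin{equation}\label{sizes}
\begin{gathered}
\int\|z(\gamma Q',P)\|^2d\gamma\ll\frac{p^\eps h}r,\\
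\|z(Q',\gamma Q)\|^2\ll\frac{p^\eps}g,\qquad
\int\|z(Q',\gamma Q)\|^2d\gamma\ll\frac{p^\eps}{rg}.
\end{gathered}
\end{equation}

\vskip 0.3cm {\em Step 4: We have $-I_1\ll p^\eps h/rt^2$.}

Put $\rho=\sqrt{h/r}\asymp\sqrt\kappa/pr$ and $d=\sqrt\kappa/t^6$, so that $h/d\asymp\rho t^6/p$. Fix $\gamma$, and put
$$x=\gamma Q,\qquad s=\|z(\gamma Q',P)\|+\rho,\qquad T=-z(\gamma Q',P)/s .$$
No Hecke curve joins a CM point to $P$. So for $\deg H\leq g$, inequality (\ref{M}) bounds $\la\bar T_H\gamma Q',P\ra$ and $\la\bar T_Hx,P\ra$ from above by $O(h\deg H)$. The first bound gives $(T,T_H)\geq-d\deg H$. Lemma \ref{proj} and the second bound then provide $T^\circ$ with $|(T^\circ,T_H)|\leq2d\deg H$ for all $H$, and
$$\la Tx,P\ra\leq\la T^\circ x,P\ra+O(h/d).$$

Let $L=t^{20}$. For a prime $q\in[L,2L]$ write $T_q^2=q+1+R_q$, where $R_q$ is the correspondence of cyclic $q^2$-isogenies. Then
$$(q+1)\la T^\circ x,P\ra=\la T^\circ T_qx,T_qP\ra-\la T^\circ x,R_qP\ra .$$
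Sum over $q$ and over the diagonal action of $G$. Each term on the right becomes a sum over $\asymp mL^3/\log L$ pairs. Their multiplicities are bounded, because $P$ is not CM.

Apply Proposition \ref{vojta} to $\pm T^\circ$ and these two sets, with $\kappa_1\asymp\log p$, $\kappa_2\asymp\kappa$ and $\lambda=t^{16}/p$. The condition on $\lambda$ holds by (\ref{low}). We obtain
$$\la T^\circ x,P\ra\ll p^\eps L\Big\{\frac{t^{22}\sqrt\kappa}g+\frac\lambda d+\frac d{g\lambda}+\sqrt{\frac{\kappa\lambda}{mL^3}}\Big\}\ll\frac{p^\eps\rho}{t^2}.$$
The integrand of $-I_1$ is $s\la Tx,P\ra\ll p^\eps s\rho/t^2$. By (\ref{sizes}), $\int s\,d\gamma\ll p^\eps\rho$, and the claim follows.

\vskip 0.3cm {\em Step 5: Conjugates of $P$ are nearly orthogonal.}

Let $P'=\gamma P$, let $\deg H\leq p^{1/100}$, and let $x\in H(P)$ with $x\neq P'$. We claim that
\begin{equation}\label{orth}
|\la x,P'\ra|\ll\kappa\,p^{-1/3000}.
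\end{equation}
The upper bound follows from (\ref{M}). For the lower bound put $\beta=1/1000$.

Suppose first that $\kappa\geq p^{1+2\beta}$, which always holds in case (n). Let $T=-1/\sqrt{2g}$. It satisfies the hypothesis of Proposition \ref{vojta} with $d\asymp\sqrt g\,p^{-1/20}$ and $d'\asymp\sqrt g$. This follows from Lemma \ref{fix} in degrees up to $p^{1/10}$, and from (\ref{norm}) otherwise. Take for $Z$ the $G$-orbit of $(x,P')$, and $\lambda=p^{-1-\beta}$. We get
$$-\la x,P'\ra\ll p^\eps\big(\kappa p^{-1/20}+p^{1+\beta}+\kappa p^{-\beta/2}\big),$$
which proves (\ref{orth}).

Suppose now that we are in case (s) and $\kappa<p^{1+2\beta}$. We show that $(P,P')$ lies on a Hecke curve of degree at most $p^{1/100}$. We use the period theorem \cite[Th\'eor\`eme 1.3]{GaRe} in the following form. Let $(\mathsf A,\mathsf L)$ be a polarized abelian variety of bounded dimension over a field of bounded degree. If it has a period of bounded norm which is tangent to no proper abelian subvariety, then $(\deg_{\mathsf L}\mathsf A)^{1/\dim\mathsf A}\ll\max(1,h_F(\mathsf A))$.

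Since $X_D(\C)$ is compact, a principally polarized QM surface has a period of bounded norm which generates its lattice over $\cO_D$. Consider a product of pairwise non-isogenous simple factors, each being $E$ or a QM surface of height $O(\kappa)$. Let $\omega$ be the tuple of these periods and of a fixed period of $E$. If $\omega$ lies in a Galois-stable sublattice of index $I$, the theorem applied to the corresponding isogenous variety gives $I^{1/\dim}\ll\kappa$.

Let $A'$ be the surface underlying $P'$. We work over $K'$, or over a quadratic extension of it. There are three cases.
\begin{enumerate}
\item[(a)] $A'$ is not isogenous to $A$. On the $p$-torsion of $A\times A'\times E$, of dimension $10$, Galois generates an algebra of dimension at most $4$. So we may take $I=p^6$ or more, and $\kappa\gg p^{6/5}$.
\item[(b)] $(P,P')$ lies on a Hecke curve of degree divisible by $p$. Then $P$ and $P'$ define distinct Galois-fixed edges of the Bruhat--Tits tree at $p$. So $A$ or a $p$-isogenous surface has split $V_p$. For its product with $E$ the algebra has dimension $2$, so $I\geq p^4$ and $\kappa\gg p^{4/3}$.
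\item[(c)] $(P,P')$ lies on a Hecke curve of degree $n$ prime to $p$. Then Galois acts on $A$ through an Eichler order of level $pn'$ with $n'\gg n^{3/4}$. For $A\times E$ we get $I\geq p^3n'$, so $\kappa\gg pn^{1/4}$.
\end{enumerate}
Only (c) is possible, and $n\leq p^{1/100}$. Hence $(P',x)$ lies on a non-diagonal Hecke curve $H'$ of degree at most $p^{1/50}$. Applying (\ref{M}) to the other points of $H'(P')$ gives
$$\la x,P'\ra\geq\la T_{H'}P',P'\ra-O(h\deg H').$$
Now (\ref{orth}) follows from Lemma \ref{fix} and (\ref{low}).

\vskip 0.3cm {\em Step 6: We have $-I_2\gg h/r$.}

Fix $\gamma$ and put $T=z(Q',\gamma Q)$ and $P'=\gamma P$. The integrand of $I_2$ is $\la TP,P'\ra$. Let $H_\gamma$ be the Hecke curve through $(P,P')$, if there is one. With $N=t^{16}$, put
$$T^\sharp=\sum_{\deg H\leq N}b_HT_H\in\T,\qquad b_H=\frac{(T,T_H)}{g\deg H}.$$
These Hecke curves fall into $O(N)$ orbits under $G$ acting on the second factor. So (\ref{av}) gives $\sum|b_H|\deg H\ll N^2\eta$. Lemma \ref{fix}, applied to the components of $H'^\dagger\circ H$, shows that for two such curves $(T_H,T_{H'})=\delta_{HH'}\,g\deg H+O(pN^6)$.

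It follows that $\|T^\sharp\|^2=(T,T^\sharp)+O(pN^{10}\eta^2)$, so $\|T-T^\sharp\|\ll p^\eps/\sqrt g$ by (\ref{sizes}). It also follows that $|(T-T^\sharp,T_H)|\ll pN^8\eta$ for $\deg H\leq N$. For larger degrees we use (\ref{norm}). Thus Proposition \ref{vojta} applies to a multiple $\asymp p^{-\eps}\sqrt g$ of $T-T^\sharp$, with $d=d'\asymp\sqrt g/t^8$. Taking $\lambda=1/pt^4$ and for $Z$ the $G$-orbit of $(P,P')$, we get
$$\la(T-T^\sharp)P,P'\ra\ll p^\eps h/t^2 .$$
We evaluate $\la T^\sharp P,P'\ra$ by (\ref{orth}), and obtain
\begin{equation}\label{up}
\la TP,P'\ra\leq b_\gamma|P|^2+O(p^\eps h/t^2).
\end{equation}
Here $b_\gamma=b_{H_\gamma}$ if $H_\gamma$ exists and has degree at most $N$, and $b_\gamma=0$ otherwise.

By the choice of $n_0$, the cyclic isogeny defining $H_\gamma$ has degree not divisible by $\ell^{n_0}$. The conductors of $Q'$ and $\gamma Q$ differ by $\ell^{n_0}$. So no curve in the $\cG_0$-orbit of $H_\gamma$ passes through $(Q',\gamma Q)$, and (\ref{M}) gives $b_\gamma\ll\eta/g$ for every $\gamma$.

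On the other hand, by Step 2 there is a set of $\gamma$ of measure $\gg1/r$ for which $(\gamma P,\gamma Q)=(aP,aQ)$ with $a$ central in $G$. For these, $H_\gamma$ is one of the two components of the graph of $a$. So (\ref{neg}) gives
$$b_\gamma=\la Q',Q\ra/2g\leq-c_0/2g .$$
In case (s), integrating (\ref{up}) now proves the claim.

In case (n) we use (\ref{up}) only on the set $\Sigma$ of $\gamma$ for which $H_\gamma$ exists and is invariant under the diagonal action of $G^0$. This set contains the one just described. It has measure $O(1/p)$, since each Galois element pairs with at most one element of $S$. So the integral over $\Sigma$ is at most $-ch/p$ for a fixed $c>0$.

Let $\gamma\notin\Sigma$. If $H_\gamma$ exists, the product of its degree and the size of its $G$-orbit is $\gg p^2$. Indeed the orbit has at least $p$ elements, which suffices if $p\mid\deg H_\gamma$. Otherwise the stabilizer lies in the centralizer of a nontrivial element of $\PGL_2(\F_p)$, and has order $O(p)$. With (\ref{M}) this gives $\la\bar T_HP,P'\ra\ll ph\deg H$ for all $H$ of degree at most $g$.

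Apply Lemma \ref{proj} to $T/\|T\|$ with $d=p/t^2$. Then apply Proposition \ref{vojta} to the resulting $T^\circ$, with $d'=2\sqrt g$, $\lambda=1/pt^4$ and $Z$ the $G$-orbit of $(P,P')$. We find
$$\la TP,P'\ra\ll\|T\|\big(p^{1+\eps}h/t^2+t^2h\big).$$
By (\ref{sizes}), $\int\|T\|\,d\gamma\ll p^{\eps-2}$. So the complement of $\Sigma$ contributes at most $O(p^\eps h/pt^2)$, and the claim holds in case (n) too.

\medskip
For $\eps$ small and $p$ large, Steps 4 and 6 contradict (\ref{id}). $\Box$

\section{Uniformity of Galois images}

\begin{teor}\label{mazur}
Let $D>1$. Let $K$ be a number field with a prime of prime norm $q\nmid6D$ such that $\Q(\sqrt{-q})$ does not split $B_D$. Then $\bar\rho_{A,p}$ is absolutely irreducible for all non-CM QM surfaces $A/K$ and all $p>C(D,K)$. If $D$ has a prime factor $\ell_0\equiv1\pmod4$, every number field satisfies the hypothesis.
\end{teor}

\noindent{\bf Proof.} For the last assertion take $q$ totally split in $K(\mu_{\ell_0})$; then $\ell_0$ splits in $\Q(\sqrt{-q})$.

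Let $\psi$ be a one-dimensional constituent of $V_p(A)\otimes\overline\F_p$. We use the classification of \cite[\S1]{LV} for abelian surfaces. For large $p$ it says that one of the following holds:
\begin{enumerate}
\item[(a)] $\psi^{120}$ is the $0$th, $60$th or $120$th power of the cyclotomic character;
\item[(b)] over a fixed extension of $K$, $\psi^{120}$ is the $120$th power of a character of a CM elliptic curve or CM abelian surface.
\end{enumerate}
The powers in (b) are reductions of finitely many Hecke characters.

At a fixed prime of degree one there are finitely many possible Frobenius eigenvalues $\alpha$ of $A$, and they are imaginary quadratic. So for large $p$ the resulting congruences for $\alpha^{120}$ are equalities. Absolute values exclude the exponents $0$ and $120$. The exponent $60$ gives $\alpha=\pm\sqrt{-q}$ at the given prime. This is impossible, since $\Q(\alpha)$ splits $B_D$.

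A simple CM surface is excluded at a totally split prime, where every power of its Frobenius generates a quartic field. So over a fixed extension, $\psi$ agrees up to bounded order with a character of one of finitely many CM elliptic curves. This contradicts Theorem \ref{main}. $\Box$

\begin{teor}\label{serre}
Let $D>1$ be different from $6,14,21,22,33,46$, and let $K$ be any number field. There is a constant $C(D,K)$ such that $\bar\rho_{A,p}$ is surjective for all non-CM QM surfaces $A/K$ and all primes $p>C(D,K)$.
\end{teor}

\noindent{\bf Proof.} If $X_D$ has genus at least two, then $X_D(K)$ is finite and we apply \cite{Oh} to each point. The curves of genus at most one are those with $D=6,10,14,15,21,22,33,34,46$. So we may assume $D\in\{10,15,34\}$, and then $D$ has a prime factor $\ell_0\equiv1\pmod4$.

For large $p$ the determinant is surjective. By Dickson's classification and Theorem \ref{mazur}, a non-surjective $\bar\rho_{A,p}$ has projective image of order at most $60$, or has image in the normalizer of a Cartan subgroup.

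We first note that no subgroup of bounded index of inertia at $p$ acts by scalars. Over an extension of bounded degree, $A$ has good reduction, and $A[p^\infty]$ is the square of a $p$-divisible group of height $2$ and dimension $1$. The analysis of \cite[\S1]{Se} applies to this group. Either inertia acts through two characters whose quotient has order $\gg p$, or it acts wildly. This excludes a bounded projective image.

In the normalizer case, let $\epsilon$ be the associated character of order at most $2$. Inertia at $p$ has cyclic image, and an element outside the Cartan subgroup has scalar square. So $\epsilon$ is unramified at $p$.

At a prime not dividing $p\ell_0$, inertia acts through a finite group, the same on all Tate modules of different residue characteristic. This group embeds in the elements of norm one of the division algebra $B_D\otimes\Q_{\ell_0}$. It has no element of order $4$, because $-1$ is a square in $\Q_{\ell_0}$. So its projective image has odd order, and $\epsilon$ is unramified there too.

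Thus $\epsilon$ cuts out one of the finitely many extensions of $K$ of degree at most $2$ unramified outside $\ell_0$. Over that extension $\bar\rho_{A,p}$ is abelian, which contradicts Theorem \ref{mazur}. $\Box$

\begin{remark}
The six excluded curves are those of genus at most one which have elliptic points of order $2$. Theorems \ref{main} and \ref{mazur} apply to them. What fails in the last proof is that $\epsilon$ can ramify at any prime where the point meets an elliptic point of order $2$. This is also the difficulty in Serre's original question.
\end{remark}

\end{document}
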